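\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Projections of products without dilations]{Marstrand's theorem for projections of cartesian products without dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez and Moreira showed that the image of a product of Borel sets $K_i\subset\R^{m_i}$, $1\le i\le n$, under a fixed linear surjection $\pi$ has the expected size once every factor has been rotated and dilated at random. We prove, for every $\pi$ and every $n$, that the factors with $m_i\ge2$ need not be dilated. More generally, we determine exactly which of the rotation and dilation parameters can be frozen. We also obtain exceptional sets of positive codimension, the expected lower bound for the dimension of the fibres, and a version for $C^1$ maps. The proof combines a replacement inequality with a recent estimate for two measures due to Mattila, Pham, Shen and Tran.

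The sum of the dimensions cannot be replaced by the dimension of the product: for $m\ge2$ there are compact $K_1,K_2\subset\R^m$ with $\dim_H(K_1\times K_2)=m+1$ such that $K_1+OK_2$ is Lebesgue null for every $O\in O(m)$.
\end{abstract}
\maketitle

\section{Introduction}

We write $\dim_H$ for Hausdorff dimension, $\HH^s$ for Hausdorff measure and $\LL^k$ for Lebesgue measure on $\R^k$. By the theorem of Marstrand \cite{Mar}, Kaufman \cite{Kau} and Mattila \cite{M75}, almost every orthogonal projection of a Borel set $E$ onto a $k$-plane has dimension $\min\{k,\dim_HE\}$, and has positive measure if $\dim_HE>k$. L\'opez and Moreira \cite{LM} found a counterpart for cartesian products, in which the projection stays fixed and the factors move independently.

Throughout the paper $K_i\subset\R^{m_i}$, $1\le i\le n$, are nonempty Borel sets, $K=K_1\times\dots\times K_n$, $M=m_1+\dots+m_n$, and $\pi:\R^M\to\R^k$ is a linear surjection, $k\ge1$. Put
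$$\m=\min_{\emptyset\ne I\subset\{1,\dots,n\}}\Big(\sum_{i\in I}\dim_HK_i+\dim\pi\big(\bigoplus_{i\notin I}\R^{m_i}\big)\Big).$$
For $\lambda=(t_i,O_i)_{i\le n}$ in $\Lambda=\prod_i(\R\times SO(m_i))$, let $\pi_\lambda(x)=\pi(t_1O_1x^1,\dots,t_nO_nx^n)$.

\begin{thm*}[L\'opez--Moreira]
For almost every $\lambda\in\Lambda$ the following hold.

\emph{(i)} If $\m>k$, then $\LL^k(\pi_\lambda K)>0$.

\emph{(ii)} If $\m\le k$ and $\dim_HK=\sum_i\dim_HK_i$, then $\dim_H\pi_\lambda K=\m$.
\end{thm*}

The proof is an $L^2$ estimate which depends on averaging over the dilations $t_i$. Whether they are really needed has been studied for one map, $\pi(x,y)=x+y$ on $\R^m\times\R^m$ with $m\ge2$, as part of Mattila's intersection problem. Suppose that $\dim_HK_1+\dim_HK_2>m$. With dilations, positive measure goes back to Mattila \cite{M84} and Kahane \cite{Kah}. Without them, Mattila proved that $\LL^m(K_1+OK_2)>0$ for almost every $O$ if one of the sets has dimension greater than $(m+1)/2$ \cite{M85}, or if $\dim_HK_1+\frac{m-1}m\dim_HK_2>m$ \cite{M22}. Pham, Shen and Tran \cite{PST} obtained the sharp lower bound for $\dim_H(K_1+OK_2)$ in the plane. Very recently Mattila, Pham, Shen and Tran \cite{MPST} settled the whole range $\dim_HK_1+\dim_HK_2>m$; they credit the first proof of their intersection theorem to Guangzeng Yi.

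Here we remove the dilations for every $\pi$ and any number of factors. A line has no rotations, so we put $G_1=\R\setminus\{0\}$, and $G_m=SO(m)$ for $m\ge2$. Let $G=G_{m_1}\times\dots\times G_{m_n}$, and for $g\in G$ write $gx=(g_1x^1,\dots,g_nx^n)$ and $\pi_g(x)=\pi(gx)$. We call a subset of a manifold \emph{thin} if it is empty or its Hausdorff dimension is smaller than the dimension of the manifold. Thin sets have measure zero.

\begin{thm}\label{main}
\emph{(i)} If $\m>k$, then $\LL^k(\pi_gK)>0$ for all $g$ outside a thin subset of $G$.

\emph{(ii)} If $\m\le k$, then $\{g\in G:\dim_H\pi_gK<s\}$ is thin for every $s<\m$. Hence $\dim_H\pi_gK\ge\m$ for almost every $g$, with equality if $\dim_HK=\sum_i\dim_HK_i$.

\emph{(iii)} If $\m>k$ and $0<s<\sum_i\dim_HK_i-k$, then for all $g$ outside a thin set we have $\dim_H(K\cap\pi_g^{-1}(z))\ge s$ for all $z$ in a set of positive $\LL^k$ measure.
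\end{thm}

Since $K_i$ may be replaced by $t_iK_i$, the theorem of L\'opez and Moreira holds for \emph{every} choice of nonzero dilations of the factors with $m_i\ge2$. In Theorem \ref{class} we determine all the sets of parameters of $\Lambda$ that can be frozen, and in Theorem \ref{nonlinear} we treat $C^1$ maps.

Sums $O_1K_1+\dots+O_nK_n$ in a single space can be handled by iterating the result for two sets. For a map such as $(x^1+x^3+x^4,\,x^2+x^3-x^4)$ this iteration breaks down. The last factor interacts only with the slices of the partial sum that are parallel to its own image, and the dimension of a set gives no lower bound for its slices in a prescribed direction. We start instead from regular model measures and exchange them, one at a time, for rotated copies of the given ones. An $L^p$ bound with the model measure in place supplies the missing information on slices. The estimate of \cite{MPST} is then applied in each slice. That estimate, from a recent preprint, is our only deep input, and we do not reprove it.

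One would also like to dispense with the additivity hypothesis in (ii), by using $\dim_H\prod_{i\in I}K_i$ instead of $\sum_{i\in I}\dim_HK_i$. This is impossible, even for the sum of two sets, and here the dilations do make a difference.

\begin{thm}\label{example}
Let $m\ge2$ and $0<\beta\le1$. There are compact sets $K_1,K_2\subset\R^m$ with $\dim_H(K_1\times K_2)=m+\beta$ such that
$$\HH^{m-1+\beta}(K_1+OK_2)=0\quad\text{for every }O\in O(m),$$
whereas $\LL^m(K_1+tOK_2)>0$ for almost every $(t,O)\in\R\times O(m)$.
\end{thm}

Mattila \cite[Theorem 3.4]{M22} showed that, for almost every $O$, the map $(x,y)\mapsto x-Oy$ sends a Borel set of dimension $m+\beta$ to a set of dimension at least $m-1+\beta$, and a Borel set of dimension greater than $m+1$ to a set of positive measure. Theorem \ref{example} shows that both statements are sharp, even for products. The survey \cite{M23} describes a set of dimension $m+1$ whose image is null for half of $O(m)$, and asks for one that works for almost every $O$. The case $\beta=1$ provides it.

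\section{Statement of the main results}

Let $A_i$ be the restriction of $\pi$ to $\R^{m_i}$, so that $\pi(x)=\sum_iA_ix^i$. Put $V_i=A_i\R^{m_i}$ and $V_J=\sum_{i\in J}V_i$, with $V_\emptyset=\{0\}$. For $d=(d_1,\dots,d_n)$ let
$$\m(\pi,d)=\min_{I\ne\emptyset}\Big(\sum_{i\in I}d_i+\dim V_{I^c}\Big).$$
The next condition describes the sets of factors that need not be moved at all.

\begin{defn}
For $S\subset\{1,\dots,n\}$ and $J\subset S^c$, let $S(J)=\{i\in S:V_i\not\subset V_J\}$. We call $S$ \emph{admissible} if, for every $J\subset S^c$, the map
$$\bigoplus_{i\in S(J)}\R^{m_i}\longrightarrow\R^k/V_J$$
induced by $\pi$ is injective. We write $G(S)=\{g\in G:g_i=\Id\text{ for }i\in S\}$.
\end{defn}

\begin{rem}
The empty set is always admissible. For the sum map $(\R^m)^n\to\R^m$, the admissible sets are those with at most one element. For $\pi(x)=(x^1,\dots,x^{n-1})+x^n$, where $m_n=m_1+\dots+m_{n-1}$, the set $\{1,\dots,n-1\}$ is admissible.
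\end{rem}

Theorem \ref{main} is the case $S=\emptyset$ of the following result.

\begin{thm}\label{general}
If $S$ is admissible, then Theorem \ref{main} holds with $G(S)$ in place of $G$.
\end{thm}

No further parameter can be frozen.

\begin{thm}\label{class}
Let $\Lambda'\subset\Lambda$ be obtained by fixing some of the parameters $t_i,O_i$, the fixed $t_i$ being nonzero. Let
$$S=\{i:m_i\ge2,\ O_i\text{ is fixed}\}\cup\{i:m_i=1,\ t_i\text{ is fixed}\}.$$
The L\'opez--Moreira theorem remains true for all $K_1,\dots,K_n$, with $\Lambda'$ in place of $\Lambda$, if and only if $S$ is admissible. If $S$ is not admissible, there are compact sets for which its part \emph{(ii)} fails for every $\lambda\in\Lambda'$.
\end{thm}

For nonlinear maps we also let the factors be translated, which has no effect in the linear case.

\begin{thm}\label{nonlinear}
Let $\Phi:\R^M\to\R^k$ be of class $C^1$. Suppose that, for almost every $y$, the derivative $D\Phi(y)$ is surjective and $\m(D\Phi(y),(\dim_HK_i)_i)>k$. Then $\LL^k(\Phi(gK+w))>0$ for almost every $(g,w)\in G\times\R^M$.
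\end{thm}

We turn to measures. For a finite measure $\sigma$ on $\R^m$ let
$$[\sigma]_\alpha=\sup_{x\in\R^m,\,r>0}r^{-\alpha}\sigma(B(x,r)),\qquad \widehat\sigma(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\sigma(x).$$
A \emph{$d$-Frostman measure} is a compactly supported probability measure $\mu$ with $[\mu]_d<\infty$. A Borel set of dimension greater than $d>0$ contains the support of one. An $a$-Frostman measure $\gamma$ is \emph{$a$-regular} if $\gamma(B(y,r))\ge cr^a$ for some $c>0$, all $y$ in its support and all $r\le1$. Such measures exist for every $a\in(0,m)$: take the natural measure on the $m$-th power of a symmetric Cantor set. If $Y$ is the support of an $a$-regular measure, or a manifold of dimension $a$, the standard product inequalities give
\begin{equation}\label{product}
\dim_H(X\times Y)=\dim_HX+a\qquad\text{for every nonempty }X.
\end{equation}

We identify a measure with its density when it has one. For $p>1$ we set $\|\nu\|_p=\infty$ if $\nu$ has no density in $L^p$, and $\|\nu\|_1$ denotes total variation. These norms are lower semicontinuous under weak convergence. We write $\Delta_hf=f(\cdot+h)-f$, and likewise for measures. We use two standard estimates for finite measures on $\R^m$:
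\begin{align}
\int_{|\xi|\le R}|\widehat\sigma(\xi)|^2\,d\xi&\le CR^{m-\alpha}[\sigma]_\alpha\|\sigma\|_1,\label{ball}\\
\|\nu\|_2^2&\le C\liminf_{\delta\to0}\delta^{-m}(\nu\times\nu)\{(z,z'):|z-z'|\le\delta\}.\label{pairs}
\end{align}
The first follows by majorizing the ball with a Gaussian (see \cite[Section 3.8]{M15}), and the second by mollifying $\nu$.

Let $H_1=[1/2,1]$ and $H_m=SO(m)$ for $m\ge2$, and let $H(S)=G(S)\cap\prod_iH_{m_i}$. On each of these spaces $dg$ is the natural probability measure. Given measures $\mu_i$ on $\R^{m_i}$, put $\mu=\mu_1\times\dots\times\mu_n$ and
$$\nu_g=(\pi_g)_*\mu=(A_1g_1)_*\mu_1*\dots*(A_ng_n)_*\mu_n.$$
The central estimate is the following.

\begin{thm}\label{key}
Let $S$ be admissible, $0<d_i<m_i$ and $\m(\pi,d)>k$. There are $q>1$ and $\kappa\in(0,1]$, depending only on $\pi$, $S$ and $d$, such that for any $d_i$-Frostman measures $\mu_i$ there is $C<\infty$ with
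$$\int_{H(S)}\|\nu_g\|_q^q\,dg\le C,\qquad\int_{H(S)}\|\Delta_v\nu_g\|_1\,dg\le C|v|^\kappa\quad(v\in\R^k).$$
\end{thm}

It rests on the next lemma: whatever is smoothed by one regular measure is also smoothed by a random copy of any Frostman measure of larger dimension.

\begin{lem}[Replacement Lemma]\label{replace}
Let $0<a<d<m$ and $p>1$. There are $q>1$ and $\kappa>0$, depending only on $a,d,m,p$, with the following property. Let $\gamma$ be an $a$-regular measure and $\mu$ a $d$-Frostman measure on $\R^m$, let $A:\R^m\to\R^k$ be linear, and let $B\subset\R^k$ be a ball. Then there is $C<\infty$ such that, for every probability measure $\tau$ on $B$ and every $h\in\R^m\setminus\{0\}$,
\begin{align}
\int_{H_m}\|\tau*(Ag)_*\mu\|_q^q\,dg&\le C\,\|\tau*A_*\gamma\|_p^p,\label{rep1}\\
\int_{H_m}\|\Delta_{Ah}(\tau*(Ag)_*\mu)\|_1\,dg&\le C|h|^\kappa\,\|\tau*A_*\gamma\|_p^p.\label{rep2}
\end{align}
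\end{lem}

The device of exchanging independent factors one at a time is borrowed from Peres's work on intersection-equivalence of random sets \cite{Per}. The idea of deducing (ii) from (i) by adding an auxiliary factor is due to L\'opez and Moreira \cite[Section 2]{LM}.

\begin{proof}[Proof of Theorem \ref{general}]
(i) The sets $I=\{i\}$ show that $\dim_HK_i>0$ for all $i$. Choose $0<d_i<\dim_HK_i$ with $\m(\pi,d)>k$, and $d_i$-Frostman measures $\mu_i$ supported in $K_i$. Let $\ell=\dim G(S)$; Lemma \ref{model} below shows that $S^c\neq\emptyset$, so $\ell\ge1$.

Let $\phi$ be a smooth probability density supported in the unit ball of $\R^k$. Put $\phi_j=2^{jk}\phi(2^j\cdot)$ and
$$u_j(g)=\|\nu_g*(\phi_{j+1}-\phi_j)\|_1.$$
The kernel $\phi_{j+1}-\phi_j$ has mean zero and is supported in $B(0,2^{-j})$, so Theorem \ref{key} gives $\int u_j\,dg\le C2^{-j\kappa}$. Its gradient has $L^1$ norm at most $C2^j$, so $u_j$ is $C2^j$-Lipschitz on $H(S)$.

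Let $E_j=\{u_j>2\cdot2^{-j\kappa/2}\}$. For large $j$ the $4^{-j}$-neighbourhood of $E_j$ lies in $\{u_j>2^{-j\kappa/2}\}$, which has measure at most $C2^{-j\kappa/2}$. Hence $E_j$ is covered by $C4^{j(\ell-\kappa/4)}$ balls of radius $2\cdot4^{-j}$, and $\dim_H\limsup_jE_j\le\ell-\kappa/4$. For $g\notin\limsup_jE_j$ the sequence $\nu_g*\phi_j$ converges in $L^1$. Then $\nu_g$ is absolutely continuous, and $\LL^k(\pi_gK)>0$.

Finally, $G(S)$ is a countable union of sets $H(S)c$ with $c\in G(S)$. The same argument applies to the measures $(c_i)_*\mu_i$, with the same $\kappa$. This proves (i).

(ii) We may assume $0<s<\m\le k$. Let $Z=\{i:\dim_HK_i=0\}$. Delete the factors with index in $Z$. Add a factor with index $0\notin S$, where $m_0=k$, $A_0=\Id$ and $K_0$ is the support of a $(k-s)$-regular measure. The set $S\setminus Z$ is admissible for the new system: the condition is empty if $0\in J$, and is inherited otherwise.

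The new value of $\m$ exceeds $k$. Indeed, a nonempty $I$ not containing $0$ contributes $\sum_{i\in I}\dim_HK_i+k>k$. A set $I=\{0\}\cup I'$ contributes
$$k-s+\sum_{i\in I'\cup Z}\dim_HK_i+\dim V_{\{1,\dots,n\}\setminus(I'\cup Z)}\ge k-s+\m>k.$$
If $\dim_H\pi_gK<s$, then by \eqref{product} the set $g_0K_0+\pi_gK$ is null for every $g_0\in G_k$. This set contains a translate of the image of the new product. By (i) and \eqref{product}, such $g$ form a thin set.

For the upper bound we argue as in \cite{LM}. If $\dim_HK=\sum_i\dim_HK_i$, then the same additivity holds for every subproduct, since $\dim_H$ is superadditive on products. The set $\pi_gK$ lies in a linear image of $(\prod_{i\in I}K_i)\times V_{I^c}$ for every $I$. Hence $\dim_H\pi_gK\le\m$.

(iii) Note that $M-k\ge\sum_i\dim_HK_i-k>s$. Identify $\ker\pi$ isometrically with $\R^{M-k}$, and let $K_0\subset\ker\pi$ be the support of an $(M-k-s)$-regular measure. Consider
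$$\widetilde\pi:\ker\pi\times\R^M\to\R^M,\qquad\widetilde\pi(x^0,x)=x^0+x,$$
and denote the associated subspaces by $\widetilde V_J$. If $0\in J$, then $\pi$ identifies $\R^M/\widetilde V_J$ with $\R^k/V_{J\setminus\{0\}}$. If $0\notin J$, then $\widetilde V_J=\bigoplus_{j\in J}\R^{m_j}$. It follows that $S$ is admissible for $\widetilde\pi$.

In the new minimum, a set $I\not\ni0$ contributes at least $\m+M-k>M$. A set $I\ni0$ contributes at least $M-k-s+\sum_{i=1}^n\dim_HK_i>M$. By (i) and \eqref{product}, for every $g$ outside a thin set there is $g_0$ with $\LL^M(g_0K_0+gK)>0$. By Fubini's theorem, the set $g_0K_0+(gK\cap\pi^{-1}(z))$ then has positive $(M-k)$-dimensional measure for all $z$ in a set of positive measure. For these $z$, \eqref{product} gives $\dim_H(gK\cap\pi^{-1}(z))\ge s$.
\end{proof}

\begin{rem}
The codimension of our exceptional sets depends on the exponent in \cite{MPST}, and we do not determine its optimal value. For the full family $\Lambda$, an explicit bound is given in \cite{LM}.
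\end{rem}

\section{Proof of the main results}

We first produce the model measures. For $S=\emptyset$ the next lemma follows from the main estimate of \cite{LM}. Our proof uses a summation by parts in place of their Weights Lemma, and allows for fixed factors.

\begin{lem}\label{model}
Let $S$ be admissible, $0<a_i<m_i$ and $\m(\pi,a)>k$. Then $V_{S^c}=\R^k$. Moreover, given $a_i$-Frostman measures $\mu_i$, $i\in S$, there are $a_j$-regular measures $\gamma_j$, $j\in S^c$, such that the convolution $\nu$ of all the $(A_i)_*\mu_i$ and $(A_j)_*\gamma_j$ belongs to $L^2(\R^k)$.
\end{lem}

\begin{proof}
Let $I=S(S^c)$. Then $V_{I^c}=V_{S^c}$, and admissibility gives $\sum_{i\in I}m_i+\dim V_{I^c}\le k$. Since $\m(\pi,a)>k$, the set $I$ is empty. Thus $V_{S^c}=\R^k$.

Fix $a_j$-regular measures $\gamma_j^0$. Let $\gamma_j=(t_jO_j)_*\gamma_j^0$, where $t_j\in[1/2,1]$ and $O_j\in SO(m_j)$ are independent and uniformly distributed. By polar coordinates and \eqref{ball},
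$$\E|\widehat{\gamma_j}(\eta)|^2\le C\min\{1,|\eta|^{-a_j}\}\le C\sum_{R=1,2,4,\dots}R^{-a_j}\mathbf 1_{\{|\eta|\le R\}}.$$
Plancherel's theorem therefore gives
\begin{equation}\label{series}
\E\|\nu\|_2^2\le C\sum_{\mathbf R}\ \prod_{j\in S^c}R_j^{-a_j}\int_{\Omega(\mathbf R)}\prod_{i\in S}|\widehat{\mu_i}(A_i^T\xi)|^2\,d\xi.
\end{equation}
Here $\mathbf R=(R_j)_{j\in S^c}$ runs over the tuples of dyadic numbers $R_j\ge1$, and $\Omega(\mathbf R)=\{\xi:|A_j^T\xi|\le R_j\text{ for all }j\in S^c\}$.

Fix $\mathbf R$ and list $S^c$ as $j_1,\dots,j_l$ with $R_{j_1}\le\dots\le R_{j_l}$. Put $W_r=V_{\{j_1,\dots,j_r\}}$, so that $W_0=\{0\}$ and $W_l=\R^k$. For $1\le r\le l$ let
$$S_r=\{i\in S:V_i\subset W_r,\ V_i\not\subset W_{r-1}\}.$$
An index $i\in S$ that belongs to no $S_r$ has $A_i=0$, and contributes a factor $1$ to the integrand. By admissibility, the columns of the matrices $A_i$, $i\in S_r$, are jointly linearly independent modulo $W_{r-1}$. Complete them to a basis $\mathcal B_r$ of $W_r$ modulo $W_{r-1}$. This choice depends only on the ordering of $S^c$, so the constants below are independent of $\mathbf R$.

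Use the numbers $v\cdot\xi$, $v\in\bigcup_r\mathcal B_r$, as coordinates on $\R^k$. On $\Omega(\mathbf R)$ the coordinates that come from $\mathcal B_r$ are bounded by $CR_{j_r}$, and they include all the components of $A_i^T\xi$ for $i\in S_r$. By \eqref{ball}, the term of \eqref{series} indexed by $\mathbf R$ is at most
$$C\prod_{r=1}^lR_{j_r}^{e_r},\qquad e_r=\dim W_r-\dim W_{r-1}-a_{j_r}-\sum_{i\in S_r}a_i.$$
The nonempty set $I_r=\bigcup_{u\ge r}(\{j_u\}\cup S_u)$ satisfies $V_{I_r^c}=W_{r-1}$. Hence
$$e_r+\dots+e_l=k-\dim V_{I_r^c}-\sum_{i\in I_r}a_i\le k-\m(\pi,a).$$
With the convention $R_{j_0}=1$, we obtain
\begin{equation}\label{abel}
\prod_{r=1}^lR_{j_r}^{e_r}=\prod_{r=1}^l\Big(\frac{R_{j_r}}{R_{j_{r-1}}}\Big)^{e_r+\dots+e_l}\le\big(\max_jR_j\big)^{k-\m(\pi,a)}.
\end{equation}
This is summable over dyadic tuples. Thus $\nu\in L^2$ almost surely, and we fix one such realization.
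\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Choose $0<a_i<d_i$ with $\m(\pi,a)>k$, and take the measures $\gamma_j$ from Lemma \ref{model}. List $S^c$ as $j_1,\dots,j_l$ in any order. Let $\nu_g^r$ be the convolution obtained from $\nu_g$ by using $(A_j)_*\gamma_j$ instead of $(A_jg_j)_*\mu_j$ for $j=j_{r+1},\dots,j_l$. Then $\nu_g^l=\nu_g$, while $\nu_g^0$ is a fixed function in $L^{q_0}$, where $q_0=2$.

For $j=j_r$ we can write
$$\nu_g^{r-1}=\tau*(A_j)_*\gamma_j,\qquad\nu_g^r=\tau*(A_jg_j)_*\mu_j.$$
The probability measure $\tau$ does not depend on $g_j$, and is supported in a ball independent of $g$. Apply \eqref{rep1} with $p=q_{r-1}$ and integrate in the remaining variables. By induction we get exponents $q_r>1$ with
$$\int\|\nu_g^r\|_{q_r}^{q_r}\,dg\le C\int\|\nu_g^{r-1}\|_{q_{r-1}}^{q_{r-1}}\,dg<\infty.$$
The case $r=l$ is the first assertion.

If we use \eqref{rep2} in the last step, we get $\int\|\Delta_{A_jh}\nu_g\|_1\,dg\le C|h|^{\kappa}$ for $j=j_l$. Any $j\in S^c$ can be placed last, and we may decrease $\kappa$ because the left side is at most $2$. Since $V_{S^c}=\R^k$, every $v\in\R^k$ is a sum $\sum_{j\in S^c}A_jh_j$ with $|h_j|\le C|v|$. The second assertion follows from the subadditivity of $v\mapsto\|\Delta_v\nu_g\|_1$. All the exponents depend only on the numbers $a_j,d_j,m_j$.
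\end{proof}

We now state the result that we take from \cite{MPST}. Fix a smooth radial function $\varphi$ on $\R^m$ which equals $1$ on $B(0,1)$ and vanishes outside $B(0,2)$. For dyadic $R\ge2$ let $P_R$ be the Fourier multiplier with symbol $\varphi(\xi/R)-\varphi(2\xi/R)$, and let $P_1$ have symbol $\varphi$.

\begin{thm*}[Mattila--Pham--Shen--Tran {\cite[Proposition 1.2]{MPST}}]
Let $m\ge2$ and $\alpha,d\in(0,m)$ with $\alpha+d>m$. There is $\theta=\theta(m,\alpha,d)>0$ such that, if $\sigma$ is an $\alpha$-Frostman measure and $\mu$ is a $d$-Frostman measure on $\R^m$, then
$$\int_{O(m)}\|P_R(\sigma*O_*\mu)\|_1\,dO\le CR^{-\theta}\qquad(R=2,4,\dots).$$
The constant $C$ depends on $m,\alpha,d,\varphi$, on a ball containing the supports, and on bounds for $[\sigma]_\alpha$ and $[\mu]_d$.
\end{thm*}

The statement in \cite{MPST} is for $x-Oy$, which is equivalent because $-\Id\in O(m)$. We need it in the following homogeneous form. The passage to $L^p$ is the one indicated in \cite[Section 1.2]{MPST}.

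\begin{lem}\label{two}
Let $m\ge1$ and $\alpha,d\in(0,m)$ with $\alpha+d>m$. There are $p_0>1$ and $\kappa_0>0$, depending only on $m,\alpha,d$, with the following property. For every $d$-Frostman measure $\mu$ and every ball in $\R^m$ there is $C$ such that
$$\int_{H_m}\|\sigma*g_*\mu\|_{p_0}^{p_0}\,dg\le C[\sigma]_\alpha^{p_0},\qquad\int_{H_m}\|\Delta_h(\sigma*g_*\mu)\|_1\,dg\le C|h|^{\kappa_0}[\sigma]_\alpha$$
for all $h\in\R^m$ and all bounded Borel functions $\sigma\ge0$ that vanish outside the ball.
\end{lem}

\begin{proof}
By homogeneity we may assume that $[\sigma]_\alpha$ equals a fixed constant, so small that $\|\sigma\|_1\le1$. Put $f_g=\sigma*g_*\mu$.

If $m=1$, then \eqref{ball} gives $\int|\widehat\mu(g\xi)|^2\,dg\le C(1+|\xi|)^{-d}$. Take $0<2\kappa_0<\alpha+d-1$. Applying \eqref{ball} to $\sigma$ on dyadic ranges gives
$$\iint|\widehat{f_g}(\xi)|^2(1+|\xi|)^{2\kappa_0}\,d\xi\,dg\le C.$$
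Both assertions follow, with $p_0=2$, from Plancherel's theorem and the Cauchy--Schwarz inequality, since the support of $\Delta_hf_g$ has bounded measure.

Let $m\ge2$, and let $\omega$ be normalized Lebesgue measure on the ball. Apply the theorem above to the probability measures $\sigma+(1-\|\sigma\|_1)\omega$ and $\omega$, and subtract. This gives $\int_{H_m}\|P_Rf_g\|_1\,dg\le CR^{-\theta}$, a bound which is trivial for $R=1$. As $\|P_Rf_g\|_\infty\le CR^m$, we get
$$\int_{H_m}\|P_Rf_g\|_{p_0}^{p_0}\,dg\le CR^{m(p_0-1)-\theta}.$$
For $1<p_0<1+\theta/m$, summing over $R$ by Minkowski's inequality proves the first assertion. For $0<\kappa_0<\min\{1,\theta\}$, Bernstein's inequality gives $\|\Delta_hP_Rf_g\|_1\le C(R|h|)^{\kappa_0}\|P_Rf_g\|_1$. Summing over $R$ proves the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{replace}]
Mollifying $\tau$ does not increase the right sides of \eqref{rep1} and \eqref{rep2}. By lower semicontinuity and Fatou's lemma we may therefore assume, after enlarging $B$, that $\tau$ has a continuous density $F$. No constant below depends on $F$. Put
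$$N=\|F*A_*\gamma\|_p^p,\qquad F_g=F*(Ag)_*\mu,\qquad\alpha=m-a.$$
Then $\alpha+d>m$; let $p_0,\kappa_0$ be given by Lemma \ref{two}. Since $F*A_*\gamma$ is a probability density on a fixed ball, H\"older's inequality gives $N\ge c>0$.

\emph{Slicing.} Write $B_r=B(0,r)\subset\R^m$, and choose $\rho\ge1$ so that $B_\rho$ contains the supports of $\gamma$ and $\mu$. For $z\in\R^k$ define a function on $\R^m$ by
$$\sigma_z(x)=F(z+Ax)\,\mathbf 1_{B_{3\rho}}(x).$$
It vanishes identically unless $z$ lies in a fixed ball $B'$. For every Borel function $\psi\ge0$ on $\R^k$ we have
\begin{equation}\label{fubini}
\int_{\R^k}\int_{B_r}\psi(z+Aw)\,dw\,dz=\LL^m(B_r)\int_{\R^k}\psi.
\end{equation}
The function $(\sigma_z*\gamma)(w)$ is at most $(F*A_*\gamma)(z+Aw)$, and vanishes outside $B_{4\rho}$. Hence
\begin{equation}\label{sliceLp}
\int\|\sigma_z*\gamma\|_p^p\,dz\le CN.
\end{equation}
We also have
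\begin{equation}\label{identity}
F_g(z+Aw)=(\sigma_z*g_*\mu)(w)\qquad\text{for }|w|\le2\rho,\ g\in H_m.
\end{equation}

\emph{Most of the mass of the slices satisfies a Frostman bound.} Let
$$\sigma_z^*(x)=\sup_{0<r\le1}r^{-\alpha}\int_{B(x,r)}\sigma_z.$$
Put $f=\sigma_z*\gamma$. For $y$ in the support of $\gamma$ and $r\le1$,
$$\int_{B(x+y,2r)}f\ \ge\ \gamma(B(y,r))\int_{B(x,r)}\sigma_z\ \ge\ cr^a\int_{B(x,r)}\sigma_z.$$
Thus $\sigma_z^*(x)\le C\mathcal Mf(x+y)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Raise this to the power $p-1$ and integrate against $\sigma_z(x)\,dx\,d\gamma(y)$. By the maximal theorem,
\begin{equation}\label{maximal}
\int(\sigma_z^*)^{p-1}\sigma_z\le C\int(\mathcal Mf)^{p-1}f\le C\|\sigma_z*\gamma\|_p^p.
\end{equation}
For $L\ge1$ write $\sigma_z=\sigma_z'+\sigma_z''$, where $\sigma_z'=\sigma_z\mathbf 1_{\{\sigma_z^*\le L\}}$. Then
\begin{equation}\label{split}
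[\sigma_z']_\alpha\le CL,\qquad\int\|\sigma_z''\|_1\,dz\le CNL^{1-p}.
\end{equation}
For the first bound, a ball of radius $r\le1/2$ that contains a point $x$ with $\sigma_z^*(x)\le L$ lies in $B(x,2r)$. Larger balls are handled by covering $B_{3\rho}$ with boundedly many balls of radius $1/2$. The second bound follows from \eqref{sliceLp}, \eqref{maximal} and Markov's inequality.

\emph{Proof of \eqref{rep1}.} For $u,v\ge0$ and $T\ge1$ we have $(u+v-T)_+\le T^{1-p_0}u^{p_0}+v$. Use \eqref{fubini} with $r=\rho$ and \eqref{identity}, and then Lemma \ref{two} and \eqref{split}:
\begin{align*}
\iint(F_g(z)-T)_+\,dz\,dg&\le C\int_{B'}\Big(T^{1-p_0}\int\|\sigma_z'*g_*\mu\|_{p_0}^{p_0}\,dg+\|\sigma_z''\|_1\Big)\,dz\\
&\le C\big(T^{1-p_0}L^{p_0}+NL^{1-p}\big).
\end{align*}
With $L=T^{(p_0-1)/(2p_0)}$ this is at most $CNT^{-\varepsilon}$, where $\varepsilon=\varepsilon(p,p_0)>0$. Take $1<q<1+\varepsilon$. Now \eqref{rep1} follows by putting $u=F_g(z)$ in the inequality
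$$u^q\le qu+q(q-1)\int_1^\infty(u-T)_+T^{q-2}\,dT$$
and integrating in $z$ and $g$.

\emph{Proof of \eqref{rep2}.} The left side is at most $2$, so we may assume $|h|\le1$. Then \eqref{identity} holds at both $w$ and $w+h$ for $w\in B_\rho$. As before,
\begin{align*}
\int\|\Delta_{Ah}F_g\|_1\,dg&\le C\int_{B'}\Big(\int\|\Delta_h(\sigma_z'*g_*\mu)\|_1\,dg+2\|\sigma_z''\|_1\Big)\,dz\\
&\le C\big(L|h|^{\kappa_0}+NL^{1-p}\big).
\end{align*}
The choice $L=|h|^{-\kappa_0/2}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
The function $\m(\pi,\cdot)$ depends on $\pi$ only through the integers $\dim V_J$, for which there are finitely many possibilities. We can therefore choose $0<a_i<d_i<\dim_HK_i$ such that $\m(D\Phi(y_0),a)>k$ at every point $y_0$ where the hypothesis holds. Take $d_i$-Frostman measures $\mu_i$ supported in $K_i$, and replace $K_i$ by the support of $\mu_i$.

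Fix such a point $y_0$ and put $\pi=D\Phi(y_0)$. Let $Q$ be an open cube about $y_0$, of diameter at most $1$, and so small that the following holds for some $c>0$. Whenever $k$ columns of $\pi$ form a basis, $|\Phi(y)-\Phi(y')|\ge c|y-y'|$ for all $y,y'\in Q$ that differ only in the corresponding $k$ coordinates.

Take the random measures $\gamma_i$ from the proof of Lemma \ref{model}, with $S=\emptyset$. Let $\nu$ be the law of $(y-x,\Phi(y))\in\R^{M+k}$, where $y$ is uniform in $Q$ and $x$ is an independent point with law $\gamma_1\times\dots\times\gamma_n$. We claim that $\E\|\nu\|_2^2<\infty$.

For $v\ne0$ the vector $t_iO_iv$ has density at most $C|v|^{-m_i}$, supported in $\{|v|/2\le|u|\le|v|\}$. So, after averaging in $(t_i,O_i)$, the difference of two independent samples of $\gamma_i$ has density at most $C|u|^{a_i-m_i}$. It falls in $B(v,\delta)$ with probability at most $C\delta^{m_i}|v|^{a_i-m_i}$. Consequently
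$$\E(\nu\times\nu)\{|z-z'|\le\delta\}\le C\delta^M\int_Q\int_Q\mathbf 1_{\{|\Phi(y)-\Phi(y')|\le\delta\}}\prod_i|(y-y')^i|^{a_i-m_i}\,dy'\,dy.$$
Split the inner integral into the regions $1/(2R_i)<|(y-y')^i|\le1/R_i$, with $R_i\ge1$ dyadic. Define $j_r$ and $W_r$ as in Lemma \ref{model}. Choose a basis of $\R^k$ consisting of $b_{j_r}=\dim W_r-\dim W_{r-1}$ columns of $A_{j_r}$ for each $r$. Integrating first in the corresponding $k$ coordinates, we see that the part of the region where $|\Phi(y)-\Phi(y')|\le\delta$ has measure at most $C\delta^k\prod_iR_i^{b_i-m_i}$. The inner integral is therefore at most $C\delta^k\sum_{\mathbf R}\prod_iR_i^{b_i-a_i}$. This series converges by \eqref{abel}, and the claim follows from \eqref{pairs} and Fatou's lemma.

Fix a realization with $\nu\in L^2$. The measure $\nu$ is the convolution of the law of $(y,\Phi(y))$ with the images of the $\gamma_i$ under the linear maps $x^i\mapsto(-x^i,0)$. We apply \eqref{rep1} to each factor in turn, as in the proof of Theorem \ref{key}. Countably many cubes $Q$ cover almost all of $\R^M$, and countably many translates of $H(\emptyset)$ cover $G$. We conclude that, for almost every $g\in G$, the image $\zeta_g$ of $\LL^M\times\mu$ under $(y,x)\mapsto(y-gx,\Phi(y))$ is absolutely continuous.

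The substitution $w=y-gx$ shows that $\zeta_g$ is also the image of $\LL^M\times\mu$ under $(w,x)\mapsto(w,\Phi(gx+w))$. The set $Z=\{(g,w):\LL^k(\Phi(gK+w))=0\}$ is Borel, because $K$ is compact. Let $Z_g$ be its section at $g$. The set $\{(w,z):w\in Z_g,\ z\in\Phi(gK+w)\}$ is Lebesgue null, and its $\zeta_g$-measure is $\LL^M(Z_g)$. Hence $\LL^M(Z_g)=0$ for almost every $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The fixed parameters can be absorbed in the sets $K_i$, so we assume that they equal $1$ or $\Id$.

Suppose that $S$ is admissible. Up to a null set, the free parameters are $g\in G(S)$ and some of the $t_i$ with $m_i\ge2$. Apply Theorem \ref{general} to the sets $t_iK_i$, for each nonzero value of the latter, and use Fubini's theorem. The upper bound in (ii) holds for all parameters. For the lower bounds we may pass to $\sigma$-compact subsets of the same dimensions, so that $\LL^k(\pi_\lambda K)$ and $\dim_H\pi_\lambda K$ are Borel functions of $\lambda$.

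Suppose now that $S$ is not admissible. We claim that, for some $J'\subset\{1,\dots,n\}$, the induced maps $\bar A_i:\R^{m_i}\to\R^k/V_{J'}$ satisfy one of the following:
\begin{enumerate}
\item[(a)] for some $i\in S\setminus J'$, the map $\bar A_i$ is neither zero nor injective;
\item[(b)] for some distinct $i,j\in S\setminus J'$, the maps $\bar A_i,\bar A_j$ are injective and have the same image.
\end{enumerate}
Assume that (a) holds for no $J'$. Take $J\subset S^c$ for which admissibility fails, and a minimal $D\subset S(J)$ such that $\bigoplus_{i\in D}\R^{m_i}\to\R^k/V_J$ is not injective. As (a) fails for $J$, the set $D$ contains two distinct elements $i,j$. Put $J'=J\cup(D\setminus\{i,j\})$. By minimality $\bar A_i$ and $\bar A_j$ are injective, and a nonzero vector in the kernel has all its components indexed by $D$ nonzero. Hence $A_i$ is not injective modulo $V_{J'\cup\{j\}}$, and so it vanishes modulo this space. The same holds with $i$ and $j$ interchanged. This gives (b).

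Let $P=\{i\}$ in case (a) and $P=\{i,j\}$ in case (b). Let $K_l$ be the closed unit ball for $l\in J'$, and $K_l=\{0\}$ for $l\notin J'\cup P$. We choose the remaining sets as follows, and put $e=\sum_{l\in P}\dim_HK_l$.
\begin{itemize}
\item In case (a), $K_i$ is a segment in $\ker\bar A_i$. Here $e=1$.
\item In case (b) with $m_i=m_j\ge2$, the sets $K_i,K_j$ are segments that $\bar A_i,\bar A_j$ map into the same line through the origin. Here $e=2$.
\item In case (b) with $m_i=m_j=1$, write $\bar A_j=c\bar A_i$. Let $K_i=\{\sum_{t\ge1}\epsilon_t4^{-t}:\epsilon_t\in\{0,1\}\}$ and $K_j=c^{-1}K_i$. Here $e=1$.
\end{itemize}
Each factor has equal Hausdorff and box dimensions, so $\dim_HK=\sum_l\dim_HK_l$. For every $\lambda\in\Lambda'$, the image of $\pi_\lambda K$ in $\R^k/V_{J'}$ has dimension at most $0$, $1$ or $\log3/\log4$ in the three cases. Thus $\dim_H\pi_\lambda K<\dim V_{J'}+e$.

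On the other hand, $k\ge\dim V_{J'\cup\{l\}}\ge\dim V_{J'}+e$ for each $l\in P$. For any $I$ we therefore have, whether or not $P\subset I$,
$$\sum_{l\in I}\dim_HK_l+\dim V_{I^c}\ge\sum_{l\in I\cap P}\dim_HK_l+\dim V_{I^c\cup J'}\ge\dim V_{J'}+e.$$
Equality holds when $I$ is the complement of $J'$. So $\m=\dim V_{J'}+e\le k$, and (ii) fails for every $\lambda\in\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
As in the example described in \cite{M23}, we use that the graph of an isometry is collapsed by one component of $O(m)$. To hide such graphs in a product, we use later digits to make all pairs far from the graph negligible.

\emph{Construction.} A sequence of digits $x_t\in\{-1,1\}^m$, $t\ge1$, represents the point $x=\sum_t2^{-t}x_t\in[-1,1]^m$. Define integers by
$$u_1=1,\qquad v_l=\lceil(mu_l+l)/\beta\rceil,\qquad u_{l+1}=(l+1)v_l,$$
and call $T_l=\{u_l+1,\dots,v_l\}$ the $l$-th window. Then
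\begin{equation}\label{windows}
mu_l-\beta v_l\le-l,\qquad u_l/v_l\to\beta/m,\qquad v_{l-1}/u_l\to0.
\end{equation}
Let $U_j=\operatorname{diag}((-1)^j,1,\dots,1)$. It acts on points, on digits and on words of digits.

Divide the windows into consecutive finite groups, numbered $j=1,2,\dots$, as follows. The $j$-th group begins with a \emph{test window} $T_{l(j)}$. It contains one further window for each pair $(w,w')$ of words indexed by $T_{l(j)}$ with $w'\ne U_jw$. We denote this window by $T(j,w,w')$.

A sequence is \emph{frozen} on a window if all its digits there equal $(1,\dots,1)$. Let $X$ be the set of sequences $x$ that are frozen on $T(j,w,w')$ whenever $x|_{T_{l(j)}}=w$. Let $Y$ be the set of sequences $y$ that are frozen on $T(j,w,w')$ whenever $y|_{T_{l(j)}}=w'$. Both sets are closed, so they represent compact sets $K_1$ and $K_2$.

\emph{Upper bounds.} Let $O\in O(m)$ and $s=m-1+\beta$, and note that $s\ge2\beta$. Take a large $j$ with $\det(OU_j)=-1$, and put $l=l(j)$. The matrix $OU_j$ has the eigenvalue $-1$, so $\Id+OU_j$ has rank at most $m-1$.

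Consider first the pairs $(x,y)\in X\times Y$ with $y_t=U_jx_t$ for all $t\in T_l$. For these, $y-U_jx$ is within $C2^{-v_l}$ of the set $2^{-u_l}\mathbb Z^m\cap[-2,2]^m$. Since
$$x+Oy=(\Id+OU_j)x+O(y-U_jx),$$
the corresponding sums are covered by $C2^{mu_l+(m-1)v_l}$ balls of radius $2^{-v_l}$. By \eqref{windows}, their $s$-dimensional Hausdorff content is at most $C2^{-l}$.

For any other pair, both $x$ and $y$ are frozen on a common window $T_{l'}$ with $l'>l$. The pairs that are frozen on $T_{l'}$ are covered by $2^{2mu_{l'}}$ sets of diameter $C2^{-v_{l'}}$. As $s\ge2\beta$, these pairs and their images have $s$-dimensional content at most $C4^{-l'}$. Summing over $l'>l$ and letting $j\to\infty$, we get $\HH^s(K_1+OK_2)=0$.

The pairs of the first kind are themselves covered by $2^{mu_l+mv_l}$ sets of diameter $C2^{-v_l}$. The same computation then gives $\HH^{m+\beta}(K_1\times K_2)=0$.

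\emph{Lower bound.} Choose the pairs of digits $(x_t,y_t)$ successively at random. Outside the windows they are uniform. On the test window $T_{l(j)}$, the digit $x_t$ is uniform and $y_t=U_jx_t$. On any other window, at most one of the two sequences is then required to be frozen. We freeze it if so, and choose the remaining digits uniformly.

This defines a probability measure on $X\times Y$. A cylinder of length $t$ has mass at most $2^{-2mt+mN(t)}$, where $N(t)$ is the number of positions up to $t$ that lie in windows. For $u_l<t\le u_{l+1}$, \eqref{windows} gives
$$\frac{N(t)}t\le\frac{v_{l-1}}{u_l}+1-\frac{u_l}{v_l}\longrightarrow1-\frac\beta m.$$
A ball of radius $2^{-t}$ meets the images of boundedly many cylinders of length $t$. Hence the image measure $\zeta$ on $K_1\times K_2$ is $d$-Frostman for every $0<d<m+\beta$, and $\dim_H(K_1\times K_2)=m+\beta$.

\emph{Dilations.} Let $t$ range over a compact interval that does not contain $0$. For $(x,y)\ne0$, the set of $(t,O)$ with $|x+tOy|\le\delta$ has measure at most $C\delta^m|(x,y)|^{-m}$. Indeed, if $|x|\ge2|y|\max|t|$, then $|x+tOy|\ge c|(x,y)|$. Otherwise $|y|\ge c|(x,y)|$, and $tOy$ has density at most $C|y|^{-m}$. The measure $\zeta$ has finite $m$-energy. By \eqref{pairs} and Fatou's lemma, its image under $(x,y)\mapsto x+tOy$ belongs to $L^2$ for almost every $(t,O)$. For these parameters $\LL^m(K_1+tOK_2)>0$.
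\end{proof}

\begin{thebibliography}{99}

\bibitem{Kah} J.-P. Kahane, \emph{Sur la dimension des intersections}, Aspects of Mathematics and its Applications, North-Holland, Amsterdam, 1986, 419--430.

\bibitem{Kau} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

\bibitem{LM} J. E. L\'opez and C. G. Moreira, \emph{A generalization of Marstrand's theorem for projections of cartesian products}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 833--840; arXiv:1107.0424.

\bibitem{Mar} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 257--302.

\bibitem{M75} P. Mattila, \emph{Hausdorff dimension, orthogonal projections and intersections with planes}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 227--244.

\bibitem{M84} P. Mattila, \emph{Hausdorff dimension and capacities of intersections of sets in $n$-space}, Acta Math. \textbf{152} (1984), 77--105.

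\bibitem{M85} P. Mattila, \emph{On the Hausdorff dimension and capacities of intersections}, Mathematika \textbf{32} (1985), 213--217.

\bibitem{M15} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

\bibitem{M22} P. Mattila, \emph{Hausdorff dimension and projections related to intersections}, Publ. Mat. \textbf{66} (2022), 305--323; arXiv:2005.04947.

\bibitem{M23} P. Mattila, \emph{A survey on the Hausdorff dimension of intersections}, arXiv:2301.13478.

\bibitem{MPST} P. Mattila, T. Pham, C.-Y. Shen and D. T. Tran, \emph{Hausdorff dimension of intersections under rigid motions}, preprint, arXiv:2612.44737.

\bibitem{Per} Y. Peres, \emph{Intersection-equivalence of Brownian paths and certain branching processes}, Comm. Math. Phys. \textbf{177} (1996), 417--434.

\bibitem{PST} T. Pham, C.-Y. Shen and D. T. Tran, \emph{On Mattila's intersection problem in the plane: sharp dimension and positive measure of rotated difference sets}, preprint, arXiv:2610.16114.

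\end{thebibliography}
\end{document}
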